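\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\bk{\mathbf{k}}
\def\fm{\mathfrak{m}}
\def\fl{\mathfrak{l}}
\def\Om{\varOmega}
\DeclareMathOperator{\hgt}{ht}
\allowdisplaybreaks

\title{Sum formulas for multiple $T$-values of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaneko and Tsumura found sum formulas for their multiple $T$-values in depths two and three. We extend their weighted sum formula to every depth, and their depth three formula to every odd depth. We also evaluate the unweighted sum, for every weight and depth, in terms of values of height one. On the motivic level, we determine exactly when this sum is a combination of multiple zeta values, and we show that no further way of weighting by powers of the height admits such an evaluation.
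\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the multiple $T$-value (MTV)
\[
T(k_1,\ldots,k_r)=2^r\sum_{\substack{0<m_1<\cdots<m_r\\ m_i\equiv i\bmod 2}}\frac1{m_1^{k_1}\cdots m_r^{k_r}}
\]
of Kaneko and Tsumura \cite{KT}. The index $\bk=(k_1,\ldots,k_r)$ consists of positive integers and is admissible, that is, $k_r\ge2$. Its weight is $k_1+\cdots+k_r$, its depth is $r$, and its height $\hgt(\bk)$ is the number of entries greater than $1$. For $k>r\ge1$, let $I(k,r)$ be the set of admissible indices of weight $k$ and depth $r$.

For multiple zeta values (MZVs), the sum formula $\sum_{\bk\in I(k,r)}\zeta(\bk)=\zeta(k)$ holds in every depth \cite{Gr}. For MTVs, Kaneko and Tsumura \cite[Theorems 3.2 and 3.3]{KT} proved
\begin{gather}
\sum_{(a,b)\in I(k,2)}2^{b-1}T(a,b)=(k-1)T(k),\label{KT2}\\
\sum_{(a,b,c)\in I(k,3)}T(a,b,c)+\sum_{(1,b,c)\in I(k,3)}T(1,b,c)=\frac23T(2)T(k-2),\label{KT3}
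\end{gather}
and conjectured
\begin{equation}\label{KTconj}
\sum_{(a,b,c)\in I(k,3)}2^b(3^{c-1}-1)T(a,b,c)=\frac23(k-1)(k-2)T(k).
\end{equation}
Berger, Chandra, Jain, Xu, Xu and Zhao \cite{BCJXXZ} proved \eqref{KTconj}. They also wrote the unweighted sums of depths two and three in terms of alternating MZVs.

The closest earlier work in arbitrary depth concerns the sums
\begin{equation}\label{Sp}
S(k,r;p)=\sum_{\bk\in I(k,r)}p^{\hgt(\bk)-1}T(\bk).
\end{equation}
Their MZV counterparts were evaluated for all $p$ by Ohno and Zagier \cite{OZa}. Takeyama \cite{Ta} showed that for MTVs the same method leads to Heun's equation, and solved this equation for $p=1/2$. His result \cite[Theorem 1.1]{Ta} is
\begin{equation}\label{Tak}
1-\sum_{k>r\ge1}\sum_{\bk\in I(k,r)}\frac{T(\bk)}{2^{\hgt(\bk)}}x^{k-r}y^r
=\exp\Bigl(\sum_{n\ge2}\frac{T(n)}{2n}\bigl(x^n+y^n-(x+y)^n\bigr)\Bigr).
\end{equation}
The case $p=0$ is that of the height one values $T_{m,n}:=T(\{1\}^{n-1},m+1)$, where $\{1\}^{j}$ denotes $j$ ones. By \cite[Theorem 3.6]{KT}, their generating function
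\[
H(x,y):=1-\sum_{m,n\ge1}T_{m,n}x^my^n
\]
is given by
\begin{equation}\label{Hhyp}
H(x,y)=\frac{2\,\Gamma(1-x)\Gamma(1-y)}{\Gamma(1-x-y)}\,{}_2F_1(1-x,1-y;1-x-y;-1).
\end{equation}
To our knowledge, the unweighted case $p=1$ has not been evaluated in general depth.

In \S\ref{results} we state our results. These are a weighted sum formula in every depth which contains \eqref{KT2} and \eqref{KTconj}, a closed formula for the case $p=1$, and a restricted sum formula in every odd depth which contains \eqref{KT3}. They are proved in \S\ref{proofs}. In \S\ref{motivic} we show, for motivic values, that $p=0,\,1/2,\,1$ are the only cases in which all the sums \eqref{Sp} can reduce to height one, and that the unweighted sum is almost never a combination of MZVs. Some low weight cases are written out in \S\ref{low}.

\section{Sum formulas in every depth}\label{results}

We shall use two basic facts from \cite[Theorems 2.1 and 3.1]{KT}. First, $T(\bk)$ is the iterated integral of $\Om_1\Om_0^{k_1-1}\cdots\Om_1\Om_0^{k_r-1}$ over $0<t_1<\cdots<t_k<1$, where
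\[
\Om_0=\frac{dt}t,\qquad \Om_1=\frac{2\,dt}{1-t^2}.
\]
Second, this integral is unchanged if the word is reversed and $\Om_0,\Om_1$ are exchanged (duality). In particular $T_{m,n}=T_{n,m}$.

\subsection{Weighted sums}

By a \emph{walk} of length $r$ we mean a sequence $(h_1,\ldots,h_r)$ of positive integers with $h_1=1$ and $|h_{i+1}-h_i|=1$. For an admissible index $\bk$ of depth $r$, put
\[
W(\bk)=\sum_{(h_1,\ldots,h_r)\,:\,\text{walk}}(-1)^{(r-h_r)/2}\,h_1^{k_1}\cdots h_{r-1}^{k_{r-1}}h_r^{k_r-1}.
\]

\begin{theorem}\label{weighted}
Each $W(\bk)$ is a positive integer, and for all $k>r\ge1$ we have
\[
\sum_{\bk\in I(k,r)}W(\bk)\,T(\bk)=\frac{2^{r-1}}{k}\binom kr T(k).
\]
\end{theorem}

\begin{example}
We have $W(a,b)=2^{b-1}$ and $W(a,b,c)=2^b(3^{c-1}-1)$, so the cases $r=2,3$ are \eqref{KT2} and \eqref{KTconj}. The walks of length four are $(1,2,3,4)$, $(1,2,3,2)$ and $(1,2,1,2)$. Hence
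\begin{equation}\label{dep4}
\sum_{(a,b,c,d)\in I(k,4)}2^b\bigl(3^c4^{d-1}-3^c2^{d-1}-2^{d-1}\bigr)T(a,b,c,d)=2\binom{k-1}3T(k).
\end{equation}
\end{example}

\subsection{Unweighted sums}

Write $S(k,r)=\sum_{\bk\in I(k,r)}T(\bk)$. By duality, $S(k,r)=S(k,k-r)$. Let $H_1$ and $H_2$ be the partial derivatives of the function \eqref{Hhyp} with respect to its first and second variables.

\begin{theorem}\label{plain}
We have
\begin{align*}
1+2\sum_{k>r\ge1}S(k,r)x^{k-r}y^r
&=H(x,y)H(-x,-y)\\
&\quad-\frac{\sin\pi x}{\pi}\bigl(H_1(x,y)H(-x,y)+H(x,y)H_1(-x,y)\bigr)\\
&\quad-\frac{\sin\pi y}{\pi}\bigl(H_2(x,y)H(x,-y)+H(x,y)H_2(x,-y)\bigr).
\end{align*}
In terms of coefficients, let $m,n\ge1$. If $n$ is odd, then
\begin{equation}\label{odd}
S(m+n,n)=S(m+n,m)=\sum_{i=0}^{(n-1)/2}\frac{(-\pi^2)^i}{(2i+1)!}\,U_{m,n-2i},
\end{equation}
where
\[
U_{m,n}=nT_{m,n}+\sum_{a=1}^{m-1}\sum_{b=1}^{n-1}(-1)^b\,b\,T_{a,b}T_{m-a,n-b}.
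\]
If $m+n$ is even, then
\begin{equation}\label{even}
(-1)^nS(m+n,n)=-T_{m,n}+\frac12\sum_{a=1}^{m-1}\sum_{b=1}^{n-1}(-1)^{a+b}T_{a,b}T_{m-a,n-b}.
\end{equation}
\end{theorem}

Formulas \eqref{odd} and \eqref{even} together cover every weight and depth. The second is a formal consequence of the integral expression, and the substance of the theorem lies in the first.

\subsection{Restricted sums}

For $0\le j<r$, let $S_j(k,r)$ be the sum of $T(\bk)$ over those $\bk\in I(k,r)$ with $k_1=\cdots=k_j=1$. Thus $S_0(k,r)=S(k,r)$ and $S_{r-1}(k,r)=T_{k-r,r}$. For MZVs such sums were studied by Eie, Liaw and Ong \cite{ELO}. In odd depth, each of them reduces to height one.

\begin{theorem}\label{restricted}
As power series in $x,y,z$, we have
\begin{align*}
&2\sum_{\substack{k>r>j\ge0\\ r\,:\,\mathrm{odd}}}S_j(k,r)\,x^{k-r}y^{r-1-j}z^j\\
&\qquad=\frac{\sin\pi(z-y)}{(z-y)\sin\pi z}\bigl(H(x,y-z)H(x,-y)-H(x,z-y)H(x,y)\bigr).
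\end{align*}
\end{theorem}

\begin{corollary}\label{cor}
For odd $r\ge3$ and $k>r$,
\[
\sum_{j=0}^{r-2}S_j(k,r)=\sum_{i=1}^{(r-1)/2}\frac{4^i-2}{4^i-1}\,T(2i)\,T(\{1\}^{r-1-2i},k-r+1).
\]
\end{corollary}

The case $r=3$ of the corollary is \eqref{KT3}. We make no assertion about restricted sums of even depth with $0<j<r-1$.

\subsection{Limits of the formulas}

One might hope to replace the height one values in Theorem~\ref{plain} by Riemann zeta values, or to extend the theorem to all $p$ in \eqref{Sp}. Both are impossible for motivic values. We indicate motivic lifts by a superscript $\fm$; see \S\ref{motivic}.

\begin{theorem}\label{nogo}
1) Suppose that $\min(r,k-r)\ge3$, or that $\min(r,k-r)=2$ and $k$ is even. Then $S^\fm(k,r)$ is not a $\Q$-linear combination of motivic MZVs.

2) Let $p$ be a rational number other than $0,\,1/2,\,1$. Then $S^\fm(12,6;p)$ is not a polynomial over $\Q$ in motivic MZVs and the values $T^\fm_{m,n}$.
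\end{theorem}

Both parts are sharp. For the pairs $(k,r)$ not covered by 1), duality and the parity formula in depth two \cite[Example 3.5]{KT} show that $S(k,r)$ is a polynomial in Riemann zeta values. For $p=0,\,1/2,\,1$, every $S(k,r;p)$ is a polynomial in the $T_{m,n}$, by definition, by \eqref{Tak} and by Theorem~\ref{plain} respectively. The counterpart of Theorem~\ref{nogo} for real numbers would follow from Grothendieck's period conjecture, and we do not claim it unconditionally.

\section{Proofs of the sum formulas}\label{proofs}

\subsection{Proof of Theorem~\ref{weighted}}

Takeyama observed that \eqref{Tak} gives linear relations once its products are expanded, and he recovered \eqref{KT2} in this way. We treat all depths at once by computing the logarithm of the left-hand side of \eqref{Tak}.

For any index $\bk$, let $A(\bk;t)$ be the iterated integral of $\Om_1\Om_0^{k_1-1}\cdots\Om_1\Om_0^{k_r-1}$ from $0$ to $t$, and put $A(\emptyset;t)=1$. Then
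\begin{equation}\label{dA}
dA(\bk;t)=\begin{cases}A(k_1,\ldots,k_{r-1},k_r-1;t)\,\Om_0&(k_r\ge2),\\ A(k_1,\ldots,k_{r-1};t)\,\Om_1&(k_r=1).\end{cases}
\end{equation}
In this subsection, sums over $\bk$ run over non-empty indices, and $k,r$ denote the weight and depth of $\bk$. We work with formal power series in $x,y$ whose coefficients are holomorphic in $|t|<1$.

\begin{lemma}\label{log}
We have
\[
\exp\Bigl(-\sum_{\bk\,:\,\mathrm{adm.}}W(\bk)A(\bk;t)x^{k-r}y^r\Bigr)
=1-\sum_{\bk\,:\,\mathrm{adm.}}\frac{A(\bk;t)}{2^{\hgt(\bk)}}x^{k-r}(2y)^r .
\]
\end{lemma}

\begin{proof}
The Riccati equation
\[
dw=xw\,\Om_0+y(1-w^2)\,\Om_1,\qquad w|_{t=0}=0
\]
determines a series $w$ degree by degree in $x,y$, and $w$ has no term of degree zero. On power series in one variable $s$, define the operators $\theta=s\,d/ds$ and $\delta=(1-s^2)\,d/ds$. For any such series $\varphi$,
\[
\varphi(w)=\varphi(0)+x\int_0^t(\theta\varphi)(w)\,\Om_0+y\int_0^t(\delta\varphi)(w)\,\Om_1 .
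\]
Since $(\theta\varphi)(0)=0$, iteration gives the expansion (an instance of the Chen--Fliess series \cite{Fl})
\begin{equation}\label{CF}
\varphi(w)=\varphi(0)+\sum_{\bk}\bigl(\delta\theta^{k_1-1}\cdots\delta\theta^{k_r-1}\varphi\bigr)(0)\,A(\bk;t)x^{k-r}y^r .
\end{equation}

Put $\xi=s/(1-s)=\sum_{h\ge1}s^h$. We have $\delta\theta^{n-1}s^h=h^n(s^{h-1}-s^{h+1})$, and a walk of length $r$ has $(r-h_r)/2$ downward steps. Therefore, for admissible $\bk$,
\begin{equation}\label{Wop}
W(\bk)=\bigl(\delta\theta^{k_1-1}\cdots\delta\theta^{k_{r-1}-1}\delta\theta^{k_r-2}\xi\bigr)(0).
\end{equation}
By \eqref{CF}, the left-hand side of the lemma is thus
\[
u:=\exp\Bigl(-x\int_0^t\xi(w)\,\Om_0\Bigr).
\]

Set $v=u\,\xi(w)$ and $q=u+2v$. From $\theta\xi=\xi+\xi^2$ and $\delta\xi=1+2\xi$, we obtain the linear system
\[
du=-xv\,\Om_0,\qquad dv=xv\,\Om_0+yq\,\Om_1,\qquad dq=xv\,\Om_0+2yq\,\Om_1,
\]
with $u=q=1$ and $v=0$ at $t=0$. The solution is unique. Writing $\bk_+=(k_1,\ldots,k_{r-1},k_r+1)$, we see from \eqref{dA} that the last two equations are solved by
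\[
v=\sum_{\bk}2^{r-\hgt(\bk_+)}A(\bk;t)x^{k-r}y^r,\qquad
q=1+\sum_{\bk}2^{r-\hgt(\bk)}A(\bk;t)x^{k-r}y^r .
\]
Hence $u=1-x\int_0^tv\,\Om_0$ is the right-hand side of the lemma.
\end{proof}

Let $t\to1$ in each coefficient in Lemma~\ref{log}, and apply \eqref{Tak} with $2y$ in place of $y$. Taking logarithms, we obtain
\[
\sum_{\bk\,:\,\mathrm{adm.}}W(\bk)T(\bk)x^{k-r}y^r=\sum_{n\ge2}\frac{T(n)}{2n}\bigl((x+2y)^n-x^n-(2y)^n\bigr).
\]
The coefficient of $x^{k-r}y^r$ is the asserted formula.

For the positivity, use $\xi$ as the variable, so that $\theta=(\xi+\xi^2)\,d/d\xi$ and $\delta=(1+2\xi)\,d/d\xi$. Both operators preserve the set of polynomials in $\xi$ with non-negative integer coefficients and positive linear coefficient. The leftmost $\delta$ in \eqref{Wop}, followed by evaluation at $0$, extracts the linear coefficient. So $W(\bk)$ is a positive integer. \qed

\begin{remark}
The proof of Lemma~\ref{log} is unchanged if $\Om_1$ is replaced by $dt/(1-t)$. By \cite{OZa}, the right-hand side then has the value
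\[
\exp\Bigl(\sum_{n\ge2}\frac{\zeta(n)}n\bigl(x^n+(2y)^n-\alpha^n-\beta^n\bigr)\Bigr)\qquad(\alpha+\beta=x+2y,\ \alpha\beta=xy)
\]
at $t=1$. Waring's formula for $\alpha^k+\beta^k$ now gives
\[
\sum_{\bk\in I(k,r)}W(\bk)\zeta(\bk)=\zeta(k)\sum_{j=0}^{\min(r,k-r)}\frac{(-1)^j\,2^{r-j}\,(k-j-1)!}{j!\,(r-j)!\,(k-r-j)!}.
\]
The last sum is $(k+1)/2$ for $r=2$ and $(k-1)(k+4)/6$ for $r=3$. Thus the formulas of Ohno and Zudilin \cite{OZu} and of Machide \cite{Ma} extend to every depth with the same weights $W(\bk)$. An extension of the former with different weights is due to Guo and Xie \cite{GX}.
\end{remark}

\subsection{Proofs of Theorem~\ref{restricted} and Corollary~\ref{cor}}

The method is that of Wiener and Hopf: we show that the difference of the two sides continues to an entire function of $x$ of slow growth.

Put $\rho(t)=(1+t)/(1-t)$, so that $\Om_1=d\log\rho$. The integral expression of $T_{m,n}$ gives
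\begin{equation}\label{Hint}
H(x,y)=1-x\int_0^1\bigl(\rho(t)^y-1\bigr)t^{-x-1}dt,
\end{equation}
which is holomorphic for $\Re x<1$, $|y|<1$. For $\Re x<1$ and $|\lambda|,|\mu|<1/4$, define
\[
K(x;\lambda,\mu)=x\iint_{0<s<t<1}(t/s)^x\rho(s)^\lambda\rho(t)^\mu\,\Om_1(s)\,\Om_0(t).
\]
Here $\int_0^t|(t/s)^x\rho(s)^\lambda|\,\Om_1(s)$ is $O(t)$ near $t=0$ and $O((1-t)^{-1/4})$ near $t=1$. So the double integral converges absolutely and locally uniformly, and $K$ is holomorphic.

The coefficient of $z^j$ in $\rho(s)^z$ is the iterated integral of $\Om_1^j$ over $(0,s)$. The coefficient of $x^ay^b$ in $(t/s)^x(\rho(t)/\rho(s))^y$ is the sum of the iterated integrals over $(s,t)$ of all words with $a$ letters $\Om_0$ and $b$ letters $\Om_1$. An admissible index begins with $j$ ones exactly when its word begins with $\Om_1^{j+1}$. Therefore
\begin{equation}\label{KS}
K(x;z-y,y)=\sum_{k>r>j\ge0}S_j(k,r)\,x^{k-r}y^{r-1-j}z^j
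\end{equation}
near the origin. We need three lemmas.

\begin{lemma}\label{product}
For $|\Re x|<1$ and $|\lambda|,|\mu|<1/4$,
\[
\lambda K(x;\lambda,\mu)+\mu K(-x;\mu,\lambda)=1-H(x,\lambda)H(-x,\mu).
\]
\end{lemma}

\begin{proof}
Put
\[
f(t)=1-xt^x\int_0^t\bigl(\rho(s)^\lambda-1\bigr)s^{-x-1}ds,
\]
and let $g(t)$ be the same function with $(-x,\mu)$ in place of $(x,\lambda)$. Then $f(0)=g(0)=1$, $f(1)=H(x,\lambda)$, $g(1)=H(-x,\mu)$, and
\[
df=x(f-\rho^\lambda)\,\Om_0,\qquad dg=-x(g-\rho^\mu)\,\Om_0 .
\]
Integration by parts gives $\lambda\int_0^t(t/s)^x\rho(s)^\lambda\Om_1(s)=\rho(t)^\lambda-f(t)$, and similarly for $g$. Hence the left-hand side of the lemma equals
\[
x\int_0^1\bigl((\rho^\lambda-f)\rho^\mu-(\rho^\mu-g)\rho^\lambda\bigr)\Om_0
=x\int_0^1(g\rho^\lambda-f\rho^\mu)\,\Om_0=-\int_0^1d(fg). \qedhere
\]
\end{proof}

The next lemma is a case of the classical connection formulas for ${}_2F_1$. We include a proof.

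\begin{lemma}\label{connection}
For $|\Re x|<1$ and $|y|<1$,
\[
\sin\pi x\cdot H(-x,y)=\sin\pi(x-y)\cdot H(x,y)+\sin\pi y\cdot H(x,-y).
\]
\end{lemma}

\begin{proof}
By analytic continuation we may assume $0<x<1$ and $-1<y<1$. The map $\rho$ preserves the upper half-plane, so $x(\rho(t)^y-1)t^{-x-1}$ is holomorphic there, with principal branches. It is $O(|t|^{-x})$ at $0$, $O(|t\mp1|^{-|y|})$ at $\pm1$, and $O(|t|^{-x-1})$ at infinity. By Cauchy's theorem its integral along the real line is zero.

Split the line into $(0,1)$, $(1,\infty)$, $(-1,0)$, $(-\infty,-1)$, and substitute $t=s,\,1/s,\,-s,\,-1/s$ respectively. By \eqref{Hint} and $H(-x,y)=x\int_0^1\rho(s)^ys^{x-1}ds$, the four contributions are
\begin{gather*}
1-H(x,y),\qquad e^{\pi iy}H(-x,y)-1,\\
-e^{-\pi ix}\bigl(1-H(x,-y)\bigr),\qquad -e^{-\pi ix}\bigl(e^{\pi iy}H(-x,-y)-1\bigr).
\end{gather*}
Multiply their sum by $e^{\pi i(x-y)}$ and take the imaginary part.
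\end{proof}

\begin{lemma}\label{growth}
Fix $\lambda,\mu$ with $|\lambda|,|\mu|<1/4$. As $|x|\to\infty$ in the half-plane $\Re x\le0$, we have uniformly $H(x,\lambda)=O(|x|^{1/4})$ and $K(x;\lambda,\mu)=o(|x|)$.
\end{lemma}

\begin{proof}
Setting $t=e^{-u}$ in \eqref{Hint} gives $H(x,\lambda)=1-x\int_0^\infty g(u)e^{xu}du$ with $g(u)=\coth(u/2)^\lambda-1$. On $(0,\infty)$ we have $g(u)=O(u^{-1/4})$ and $g'(u)=O(u^{-5/4})$. We estimate the integral over $(0,1/|x|)$ directly, and integrate by parts over $(1/|x|,\infty)$. Each part contributes $O(|x|^{1/4})$ to $H$.

Setting $u=\log(t/s)$ in the definition of $K$ gives $K/x=\int_0^\infty\kappa(u)e^{xu}du$. The function $\kappa$ is integrable, because the double integral converges absolutely at $x=0$. Such a transform tends to zero uniformly as $|x|\to\infty$ in $\Re x\le0$: this is clear for step functions, and these are dense in $L^1$.
\end{proof}

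\noindent{\it Proof of Theorem~\ref{restricted}.}\quad
Fix $\lambda,\mu$ with $|\lambda|,|\mu|<1/4$, and put
\begin{align*}
Q(x,x')&=H(x,-\lambda)H(x',-\mu)-H(x,\lambda)H(x',\mu),\\
\Delta(x;\lambda,\mu)&=\lambda\bigl(K(x;\lambda,\mu)+K(x;-\lambda,-\mu)\bigr).
\end{align*}
Subtracting Lemma~\ref{product} for $(-\lambda,-\mu)$ from the same lemma for $(\lambda,\mu)$, we get
\begin{equation}\label{DD}
\Delta(x;\lambda,\mu)+\Delta(-x;\mu,\lambda)=Q(x,-x)\qquad(|\Re x|<1).
\end{equation}

Let $\mathbf v(x,y)$ be the column vector with entries $H(x,y)$ and $H(x,-y)$. For $x\ne0$ in the strip, Lemma~\ref{connection} says that $\mathbf v(-x,y)=M(y)\mathbf v(x,y)$, where
\[
M(y)=\cos\pi y+N\sin\pi y,\qquad
N=\frac1{\sin\pi x}\begin{pmatrix}-\cos\pi x&1\\-1&\cos\pi x\end{pmatrix}.
\]
The matrix $N$ has trace $0$ and determinant $1$. Hence $N^2=-1$, $M(y)M(y')=M(y+y')$ and $\det M(y)=1$. It follows that
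\[
\chi(y)=\det\bigl(\mathbf v(x,-\lambda),\,M(y)\mathbf v(x,\mu)\bigr)
\]
satisfies $\chi(0)=Q(x,x)$, $\chi(\mu)=Q(x,-x)$ and $\chi(\lambda+\mu)=Q(-x,-x)$. Since $\chi$ is a linear combination of $\cos\pi y$ and $\sin\pi y$, these three values are related by
\begin{equation}\label{QQ}
\sin\pi(\lambda+\mu)\,Q(x,-x)=\sin\pi\lambda\cdot Q(x,x)+\sin\pi\mu\cdot Q(-x,-x).
\end{equation}
Combining \eqref{DD} and \eqref{QQ}, we obtain for $|\Re x|<1$
\begin{align*}
&\sin\pi(\lambda+\mu)\,\Delta(x;\lambda,\mu)-\sin\pi\lambda\cdot Q(x,x)\\
&\qquad=-\sin\pi(\lambda+\mu)\,\Delta(-x;\mu,\lambda)+\sin\pi\mu\cdot Q(-x,-x).
\end{align*}
The left-hand side is holomorphic for $\Re x<1$ and the right-hand side for $\Re x>-1$, so together they define an entire function. By Lemma~\ref{growth}, applied to the left side for $\Re x\le0$ and to the right side for $\Re x\ge0$, this function is $o(|x|)$. It is therefore constant. It vanishes at $x=0$, where $K=0$ and $H=1$. Thus
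\[
\sin\pi(\lambda+\mu)\,\Delta(x;\lambda,\mu)=\sin\pi\lambda\cdot Q(x,x).
\]
Now take $\lambda=z-y$, $\mu=y$ and use \eqref{KS}. \qed

\medskip
\noindent{\it Proof of Corollary~\ref{cor}.}\quad
Set $z=y$ in Theorem~\ref{restricted}. As $H(x,0)=1$, the right-hand side becomes
\[
\frac{\pi}{\sin\pi y}\bigl(H(x,-y)-H(x,y)\bigr)=\frac{2\pi y}{\sin\pi y}\sum_{m\ge1,\ n\,:\,\mathrm{odd}}T_{m,n}x^my^{n-1}.
\]
Since $T(2i)=2(1-4^{-i})\zeta(2i)$, we have
\[
\frac{\pi y}{\sin\pi y}=1+\sum_{i\ge1}2(1-2^{1-2i})\zeta(2i)y^{2i}=1+\sum_{i\ge1}\frac{4^i-2}{4^i-1}T(2i)y^{2i}.
\]
Compare the coefficients of $x^{k-r}y^{r-1}$ and cancel $S_{r-1}(k,r)=T_{k-r,r}$. \qed

\subsection{Proof of Theorem~\ref{plain}}

Put $E(x,y)=\sum_{k>r\ge1}S(k,r)x^{k-r}y^r$. By \eqref{KS}, $E(x,y)=yK(x;-y,y)$. Letting $z\to0$ in Theorem~\ref{restricted} and multiplying by $y$, we obtain
\begin{equation}\label{E1}
E(x,y)-E(x,-y)=-\frac{\sin\pi y}\pi\bigl(H_2(x,y)H(x,-y)+H(x,y)H_2(x,-y)\bigr).
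\end{equation}
For odd $n$, the coefficient of $x^my^{n-1}$ in $-H_2(x,y)H(x,-y)$ is $U_{m,n}$. So \eqref{E1} gives \eqref{odd}. Next, Lemma~\ref{product} with $(\lambda,\mu)=(y,-y)$ reads
\begin{equation}\label{E2}
E(x,-y)+E(-x,y)=H(x,y)H(-x,-y)-1,
\end{equation}
which gives \eqref{even}. Finally, $E$ and $H$ are symmetric by duality, so exchanging $x$ and $y$ in \eqref{E1} gives a formula for $E(x,y)-E(-x,y)$. The sum of this formula, \eqref{E1} and \eqref{E2} is the generating series identity of the theorem. \qed

\section{Relations with multiple zeta values and height one values}\label{motivic}

In this section we prove Theorem~\ref{nogo}. We use the Goncharov--Brown coaction \cite{Go,Br}, in the level two setting of Deligne \cite{De} and Glanois \cite{Gl}. It was applied to MTVs by Murakami \cite{Mu}, and by Xu and Zhao \cite{XZ}, who decided which individual motivic MTVs of depth at most three are combinations of motivic MZVs.

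\subsection{Motivic $T$-values}

Let $\mathcal H$ be the graded $\Q$-algebra of motivic alternating MZVs. It is spanned by the elements $I^\fm(0;c_1,\ldots,c_n;1)$ with $c_i\in\{0,\pm1\}$. These satisfy the shuffle product formula, and their periods are the regularized iterated integrals of the forms $dt/(t-c_i)$. In weight one, $I^\fm(0;0;1)=I^\fm(0;1;1)=0$ and $I^\fm(0;-1;1)=\log^\fm2$. The elements with all $c_i\in\{0,1\}$ span the subalgebra $\mathcal Z^\fm$ of motivic MZVs.

We write $a$ for the letter $[0]$ and $b$ for the combination $[-1]-[1]$, corresponding to $\Om_0$ and $\Om_1$. By definition,
\[
T^\fm(\bk)=I^\fm(0;ba^{k_1-1}\cdots ba^{k_r-1};1).
\]
A word in $a,b$ is called admissible if it begins with $b$ and ends with $a$. Duality holds for the $T^\fm(\bk)$. Indeed, it is induced by the automorphism $t\mapsto(1-t)/(1+t)$ of $\mathbb P^1\setminus\{0,\pm1,\infty\}$ over $\Q$, and the accompanying rescaling of the tangential base points does not affect admissible words.

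Let $\mathcal L$ be the quotient of $\mathcal H_{>0}$ by products and by $\zeta^\fm(2)$, and indicate classes in $\mathcal L$ by a superscript $\fl$. For a linear form $\ell$ on the weight $m$ part $\mathcal L_m$, put
\begin{equation}\label{cut}
\begin{split}
\partial_\ell I^\fm(0;c_1,\ldots,c_n;1)=\sum_{j=0}^{n-m}&\ell\bigl(I^\fl(c_j;c_{j+1},\ldots,c_{j+m};c_{j+m+1})\bigr)\\
&\times I^\fm(0;c_1,\ldots,c_j,c_{j+m+1},\ldots,c_n;1),
\end{split}
\end{equation}
where $c_0=0$ and $c_{n+1}=1$. We use the following standard facts (see \cite{Br,De,Gl}, and the summary in \cite[\S2]{XZ}).
\begin{enumerate}
\item[(M1)] Each $\partial_\ell$ is a well-defined derivation of $\mathcal H$. These derivations give the action of the Lie algebra dual to $\mathcal L$, so a commutator of two of them is again of the form $\partial_\ell$.
\item[(M2)] For a non-empty word $v$ we have $I^\fl(c;v;c')=I^\fl(0;v;c')-I^\fl(0;v;c)$. This element is unchanged when all its entries change sign, and it vanishes when $v$ consists of zeros.
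\item[(M3)] The classes $\log^\fl2$ and $T^\fl(m)=2(1-2^{-m})\zeta^\fl(m)$, for odd $m\ge3$, are non-zero.
\end{enumerate}

For each odd $m$, choose a form $\ell$ on $\mathcal L_m$ with value $1$ on the class in (M3), and write $\partial_m=\partial_\ell$. By \eqref{cut}, each $\partial_m$ preserves $\mathcal Z^\fm$, and $\partial_1\mathcal Z^\fm=0$. By (M2), each $\partial_m$ lowers the number of non-zero letters. Hence
\begin{equation}\label{depth}
\text{a product of $n$ of the $\partial_m$ kills all words with fewer than $n$ non-zero letters.}
\end{equation}

We also have $\partial_1T^\fm(\bk)=0$ for admissible $\bk$, as noted by Murakami \cite{Mu}. To see this, observe that the terms of \eqref{cut} for $\partial_1$ come from adjacent letters $(\eta,-\eta)$ with $\eta=\pm1$. Such a pair contributes the word with its first member deleted, minus the word with its second member deleted. The two values of $\eta$ occur in $bb$ with the same coefficient, so their contributions cancel.

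Finally, let $k\ge4$ be even, and let $v$ be a word of length $k-1$ which contains one $b$ and ends with $a$. In \eqref{cut} for $\partial_{k-1}I^\fm(0;bv;1)$, only the term with remaining letter $-1$ survives. By (M2), $I^\fl(-1;v;1)=2I^\fl(0;v;1)$, and so
\begin{equation}\label{last}
\partial_1\partial_{k-1}I^\fm(0;bv;1)=2\,\partial_{k-1}I^\fm(0;v;1).
\end{equation}

\subsection{Two derivations of even weight}

Put
\[
\partial_4=[\partial_1,\partial_3],\qquad \partial_8=[\partial_1,[\partial_3,\partial_4]].
\]
Both kill $\mathcal Z^\fm$. We regard $S^\fm(k,r;p)$ as a polynomial in $p$, and introduce the operator
\[
\mathcal D=2p(p-1)\frac d{dp}+3p-1 .
\]

\begin{lemma}\label{action}
Let $n\in\{2,4\}$ and put $P_{2n}(p)=\partial_{2n}S^\fm(2n,n;p)\in\Q[p]$. Then $P_{2n}(1-p)=-P_{2n}(p)$. Moreover, if $r>n$ and $k-r>n$, then
\begin{equation}\label{act}
\partial_{2n}S^\fm(k,r;p)=P_{2n}(p)\,\mathcal D\,S^\fm(k-2n,r-n;p).
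\end{equation}
\end{lemma}

\begin{proof}
By (M1), $\partial_{2n}=\partial_\ell$ for some form $\ell$ on $\mathcal L_{2n}$. For a word $v$ of length $2n$ in $a,b$, put
\[
\phi(v)=\ell\bigl(I^\fl(0;v;1)\bigr)=\partial_{2n}I^\fm(0;v;1).
\]
As $\phi$ kills shuffle products, $\psi=\sum_v\phi(v)v$ is a Lie polynomial. Since the length is even, reversing $v$ changes the sign of $\phi(v)$.

We claim that $\phi(v)=0$ unless $v$ contains exactly $n$ letters $b$. The derivation $\partial_{2n}$ is a combination of products of $n$ factors $\partial_1,\partial_3$, so for admissible $v$ the claim follows from \eqref{depth} and duality. Modulo shuffle products, any $v$ is a combination of admissible words with the same number of letters $b$, and the claim follows in general. Since $n$ is even, (M2) now gives
\begin{equation}\label{ends}
\ell\bigl(I^\fl(c;v;c')\bigr)=(c'^2-c^2)\,\phi(v)\qquad(c,c'\in\{0,\pm1\}).
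\end{equation}

Let $\nu(v)$ be the number of occurrences of the factor $ab$ in $v$. For the word of an admissible index $\bk$, this is $\hgt(\bk)-1$. Write $P=P_{2n}(p)$. By reversal, the sum of $\phi(v)p^{\nu(v)}$ over all words of a given shape is
\begin{equation}\label{shapes}
P\ \text{ for } b\cdots a,\qquad -pP\ \text{ for } a\cdots b,\qquad 0\ \text{ for } a\cdots a\ \text{ and for } b\cdots b .
\end{equation}

Let $A,B$ be non-commuting idempotent $2\times2$ matrices of rank one with $\operatorname{tr}AB=p$. Then $ABA=pA$ and $BAB=pB$, so \eqref{shapes} gives $\psi(A,B)=P_{2n}(p)[B,A]$. Applied to the pair $A,\,1-B$, this gives $\psi(A,1-B)=-P_{2n}(1-p)[B,A]$. On the other hand, $\psi(A,1-B)=\psi(A,-B)=\psi(A,B)$, because $\psi$ is a Lie polynomial of even degree $n$ in $b$. This proves the first assertion.

For the second, apply \eqref{cut} and \eqref{ends} to an admissible word $w=w_1vw_2$, where $v$ is the factor removed. If the term is non-zero, then $w'=w_1w_2$ is again admissible. Fix $w'$, of height $s$, and sum over the ways to insert $v$. By \eqref{shapes}, the coefficient of $p^{s-1}I^\fm(0;w';1)$ receives the following contributions.
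\begin{itemize}
\item Each of the $s-1$ factors $ab$ of $w'$ gives $p^{-1}(p^2P-pP)=(p-1)P$.
\item Each of the $s$ factors $ba$ gives $-(P-pP)=(p-1)P$.
\item The factors $aa$ and $bb$ give nothing.
\item The left end, where $v$ must begin with $b$, gives $pP$. So does the right end, where $v$ must end with $a$.
\end{itemize}
The total is $\bigl((2s-1)(p-1)+2p\bigr)P$. Since $\mathcal Dp^{s-1}=\bigl((2s-1)(p-1)+2p\bigr)p^{s-1}$, we obtain \eqref{act}.
\end{proof}

\begin{lemma}\label{P48}
We have $P_4(p)=-2(2p-1)$, and $P_8(p)=16(2p-1)^3+\gamma(2p-1)$ for some $\gamma\in\Q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{action}, $P_{2n}$ is an odd polynomial in $2p-1$, and its degree is at most $n-1$. By \eqref{last}, $P_4(0)=\partial_1\partial_3T^\fm(1,3)=2$. This determines $P_4$.

The coefficient of $p^3$ in $P_8$ is $\partial_8X$, where $X=T^\fm(2,2,2,2)$. We must show that it is $128$. Since $\partial_1X=0$,
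\[
\partial_8X=2\,\partial_1\partial_3\partial_1\partial_3X-\partial_1^2\partial_3^2X .
\]
The coefficient of $p$ in $P_4$ gives $\partial_4T^\fm(2,2)=-4$. The coefficient of $p^3$ in \eqref{act} for $(n,k,r)=(2,8,4)$ gives $\partial_4X=-20\,T^\fm(2,2)$. Hence $\partial_1\partial_3\partial_1\partial_3X=80$.

For the other term, write
\[
X=\sum_{\eta_i=\pm1}\eta_1\eta_2\eta_3\eta_4\,I^\fm(0;\eta_1,0,\eta_2,0,\eta_3,0,\eta_4,0;1).
\]
From (M2) and the shuffle relation $I^\fl(0;0,\eta,0;1)=-2I^\fl(0;\eta,0,0;1)$, we have
\[
I^\fl(\eta;0,\eta',0;\eta'')=\eta'(\eta''-\eta)\,T^\fl(3)\qquad(\eta,\eta',\eta''=\pm1).
\]
In the other terms of \eqref{cut} for $\partial_3X$, both end points are $0$, so these terms vanish. Thus
\begin{align*}
\partial_3X=2\sum_{\eta_i=\pm1}\Bigl\{&(\eta_1-\eta_2)\eta_3\,I^\fm(0;\eta_1,\eta_2,0,\eta_3,0;1)\\
&+\eta_1(\eta_2-\eta_3)\,I^\fm(0;\eta_1,0,\eta_2,\eta_3,0;1)\\
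&+\eta_1\eta_2(\eta_3-1)\,I^\fm(0;\eta_1,0,\eta_2,0,\eta_3;1)\Bigr\}.
\end{align*}
Apply $\partial_3$ again. By \eqref{depth}, only the terms in which both zeros are removed survive $\partial_1^2$. The second line has no such term, and the first and third lines give
\[
4\sum_{\eta,\eta'=\pm1}\bigl\{(\eta-\eta')(1-\eta')+\eta(\eta'-1)(\eta'-\eta)\bigr\}I^\fm(0;\eta,\eta';1)=32\,I^\fm(0;1,-1;1).
\]
Since $\partial_1I^\fm(0;1,-1;1)=\log^\fm2$, we get $\partial_1^2\partial_3^2X=32$. Therefore $\partial_8X=160-32=128$.
\end{proof}

\subsection{Proof of Theorem~\ref{nogo}}

1) If $\min(r,k-r)\ge3$, then \eqref{act} at $p=1$ gives
\[
\partial_4S^\fm(k,r)=-4\,S^\fm(k-4,r-2).
\]
The right-hand side is non-zero, because the period $S(k-4,r-2)$ is positive. Hence $S^\fm(k,r)\notin\mathcal Z^\fm$.

In the remaining case $k\ge4$ is even, and by duality we may take $r=2$. Then $S^\fm(k,2)$ is the sum of $I^\fm(0;bv;1)$ over $v=a^iba^j$ with $i+j=k-2$ and $j\ge1$. Modulo shuffle products, the sum of these $v$ equals $-a^{k-2}b$, which in turn equals $-ba^{k-2}$. So \eqref{last} gives $\partial_1\partial_{k-1}S^\fm(k,2)=-2$, whereas $\partial_1\partial_{k-1}$ kills $\mathcal Z^\fm$.

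2) Put $\partial=[\partial_4,\partial_8]$. By Lemmas~\ref{action} and \ref{P48},
\begin{equation}\label{final}
\begin{split}
\partial S^\fm(12,6;p)&=P_8\,\mathcal DP_4-P_4\,\mathcal DP_8=2p(p-1)(P_8P_4'-P_4P_8')\\
&=256\,p(p-1)(2p-1)^3 .
\end{split}
\end{equation}
The derivation $\partial$ lowers the weight by $12$, so in weight $12$ it kills all products of elements of positive weight. It also kills $\mathcal Z^\fm$. By \eqref{depth} and duality, it kills $T^\fm_{m,n}$ whenever $\min(m,n)\le5$. It kills $T^\fm_{6,6}=S^\fm(12,6;0)$ by \eqref{final}. Hence $\partial$ vanishes on the weight $12$ part of the algebra generated by $\mathcal Z^\fm$ and the $T^\fm_{m,n}$. By \eqref{final}, $S^\fm(12,6;p)$ lies outside this algebra unless $p\in\{0,1/2,1\}$. \qed

\section{The formulas for low weights and depths}\label{low}

In depth three, \eqref{odd} evaluates the first sum in \eqref{KT3} on its own:
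\[
S(k,3)=3T(1,1,k-2)+\sum_{a=2}^{k-3}T(a)T(1,k-1-a)-\frac23T(2)T(k-2).
\]

In weight $6$, formula \eqref{even} also applies and gives
\[
S(6,3)=T(1,1,4)-T(2)T(1,3)+T(3)^2 .
\]
Comparing the two expressions, we find $T(1,1,4)=\frac13T(2)T(4)-T(2)T(1,3)$, and hence
\[
S(6,3)=\frac13T(2)T(4)+T(3)^2-2T(2)T(1,3).
\]
The last term is the one detected by $\partial_4$ in the proof of Theorem~\ref{nogo}.

Weight $8$ is the first in which duality does not reduce every sum to depth at most three. There the weighted sum \eqref{dep4} equals $70\,T(8)$, while the unweighted sum is
\[
S(8,4)=-T(1,1,1,5)+T(2)T(1,1,4)-2T(3)T(1,4)+T(4)^2+\frac12T(1,3)^2 .
\]

\end{document}
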